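# Interference Networks with No CSIT: Impact of Coherence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partially connected $K$-user networks whose transmitters know the topology but not the channel gains, which are redrawn every $T$ channel uses. We prove an outer bound on the degrees of freedom (DoF) for every topology and every $T$. It covers nonlinear schemes, coding across blocks and full transmitter cooperation. We then determine the DoF of almost all topologies. If each cross link is present independently with a fixed probability $p$, the symmetric DoF is $(1+o(1))K^{-1}\log_{1/(1-p)}K$ for every fixed $T$, so interference avoidance is asymptotically optimal. A polynomial gain over it requires a coherence time polynomial in the average degree. On structured topologies, by contrast, the DoF can grow polynomially as $T$ rises from order $\log K/\log\log K$ to order $\log K$.

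## I. Introduction

Accurate channel state information at the transmitters (CSIT) is expensive in a large network, whereas the topology changes slowly and is cheap to learn. The value of this knowledge depends on the coherence time $T$, since channel uses that share the same gains allow interference to be aligned without CSIT.

Earlier work concentrates on the two ends of the range of $T$. For constant channels, Jafar [2] related the problem to index coding. For $T=1$, Naderializadeh and Avestimehr [1] introduced generator bounds and structured repetition coding, and determined the symmetric DoF $d_{sym}$ of most networks in two six-user classes. They asked how far topology knowledge can improve on benchmarks such as interference avoidance. Linear schemes for $T=1$ were analysed through matroid union in [3]. Davoodi and Jafar [4] gave the first outer bound sensitive to coherence time. It applies to $T=1$ and settles the two examples left open in [1].

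Two basic gaps remain. First, we know of no published outer bound that distinguishes between two coherence times larger than one. Second, the DoF of a typical large topology has been unknown. When half of the links are present at random, interference avoidance achieves about $K^{-1}\log_2K$, while the acyclic-subset bound of [2] gives only $O(1/\log K)$. Lubetzky and Stav [5] raised the corresponding question for index coding. It was answered for scalar linear codes in [6], [7], which here means one symbol per user within a single block.

In this paper, we address both gaps for unrestricted schemes. We introduce configurations of vectors in $\mathbb C^T$ called *holes*, and show that a large sum DoF forces a large hole (Theorem 1). Conversely, every hole gives a linear scheme once desired links are placed in it (Theorem 2).

We then evaluate the bounds on two classes of topologies. For random topologies, we bound the gain over interference avoidance by a polynomial in $T$ (Theorem 3), and show that it is $1+o(1)$ for fixed $T$ and $p$ (Theorem 4). For orthogonality topologies, we locate a polynomial jump in DoF near $T=\log K$ (Corollary 2).

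**Other Related Works.** Transmitter cooperation with topological knowledge was studied in [8]. Our comparison of two confusable codewords descends from aligned image sets [4] and the determinant criterion for space-time codes [9]. Working with the minimizer of an entropy functional is in the spirit of [10]. We also use a discrete relative of Forster's isotropic position [11], leverage-score sampling [12], and the averaging behind Shearer's lemma [13]. Our union bounds over low-dimensional patterns follow the approach of [6], [7].

Section II gives the model. Sections III and IV contain the outer and inner bounds, Section V treats the two classes, and Section VI concludes.

## II. Problem Formulation and Notations

A network with $K\ge2$ users is described by $M\in\{0,1\}^{K\times K}$, where $M_{ij}=1$ when transmitter $i$ reaches receiver $j$, and $M_{jj}=1$. Let $\mathcal N_j=\{i:M_{ij}=1\}$. A code occupies $n$ blocks of $T$ channel uses. In block $t$, transmitter $i$ sends $X_{i,t}\in\mathbb C^T$ and receiver $j$ observes
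$$Y_{j,t}=\sum_{i\in\mathcal N_j}g_{ij,t}X_{i,t}+Z_{j,t},\qquad Z_{j,t}\sim\mathcal{CN}(0,I).$$

The gains are i.i.d. over links and blocks, with finite second moment and finite differential entropy on $\mathbb C$. Receiver $j$ knows its own gains $G_j$. The transmitters know only $M$ and the gain distribution. Apart from the regularity conditions on the density, $T=1$ is the model of [1].

The messages $W=(W_1,\dots,W_K)$ are independent and uniform, and receiver $j$ wants $W_j$. Each transmitter has average power $P$. Rates are measured per channel use, and DoF are limits of rates divided by $\log P$. We write $d_{sym}$ and $d_\Sigma$ for the symmetric and sum DoF when $X_i$ depends only on $W_i$. We write $d_\Sigma^{co}$ for the sum DoF when every $X_i$ may depend on all of $W$. Thus $Kd_{sym}\le d_\Sigma\le d_\Sigma^{co}$.

We use the following notation.

- Logarithms $\log$ are binary, and $[z]$ is entrywise rounding to Gaussian integers.
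- $\|z\|_S^2=z^*Sz$, and $\preceq$ is the semidefinite order.
- In the converse proofs, $O(\cdot)$ hides constants that may depend on $M$, $T$, the gain distribution and the proof parameters, but not on $n$, $P$ or the code. We write $S\asymp S'$ if each matrix is $\preceq O(1)$ times the other.
- We drop the index $t$ when working inside a block. Inside an entropy, a variable without $t$ is the collection over all blocks.

For fixed $P$, we take $n$ large enough that all Fano terms are $O(n)$.

## III. Outer Bounds on $d_{sym}$

### A. Upper Bound Based on the Concept of Holes

We begin with an example of what a long coherence time makes possible.

**Example 1.** Let $r$ be a multiple of 4. The users are the $K=\binom r{r/2}$ vectors in $\{\pm1\}^r$ with zero sum, and two users interfere exactly when they are orthogonal. If $T=r$, each user can send one symbol per block along its own vector, and each receiver can project onto its own vector. The unknown gains only rescale the interfering vectors, so $d_{sym}\ge1/r$. □

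These vectors are orthogonal along cross links, although their mean squared overlap is of order $1/T$ after normalization. This motivates our definition.

**Definition 1.** A *$T$-hole of size $m$* consists of a set $\mathcal I$ of $m$ transmitters, a set $\mathcal J$ of at most $m$ receivers, and unit vectors $v_i,u_j\in\mathbb C^T$ for $i\in\mathcal I$, $j\in\mathcal J$, such that
$$u_j^*v_i=0\ \text{ whenever }M_{ij}=1,\qquad \sum_{j\in\mathcal J}|u_j^*v_i|^2\ge\frac m{8T}\ \text{ for all }i\in\mathcal I .$$

**Theorem 1.** *Let $m\ge\max\{T^2,22T\ln K\}$ be an integer. If $M$ has no $T$-hole of size $m$, then $d_\Sigma^{co}\le34m$.*

The idea is to reveal information about the codewords until any further reduction of their spread is expensive. If many receivers could then still resolve a common direction, a small sample of them would reveal it cheaply for all transmitters outside a hole. So few receivers resolve each direction, and little message entropy remains.

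A *genie* is a finite-valued random variable $F$ such that $(W,F)$ is independent of the gains and noise. Its *volume* is
$$V(F)=\sum_t\mathbb E\log\det A_t,\qquad A_t=I+\sum_i\operatorname{Cov}(X_{i,t}\mid F).$$
A constant genie has $V\le nT\log(1+KP)$. The normalized signals $\xi_{i,t}=A_t^{-1/2}(X_{i,t}-\mathbb E[X_{i,t}|F])$ satisfy $\mathbb E\|\xi_{i,t}\|^2\le T$.

We need three lemmas, proved in Appendices A–C.

**Lemma 1.** *Let $z$ be a random Gaussian-integer vector of dimension $r$.*

*(a) $H(z)\le2r\,\mathbb E\log(1+\|z\|^2)+O(1)$.*

*(b) If $c$ and $C\succeq I$ are functions of $\Theta$ and $\mathbb E\|z-c\|_{C^{-1}}^2=O(1)$, then $H(z|\Theta)\le\mathbb E\log\det C+O(1)$.*

*(c) Let $S\succeq c_0I$ be a random $T\times T$ matrix, with $c_0>0$ constant. There is a Gaussian-integer matrix $J=J(S)$ with $J^*J\asymp S$, $J^*J\succeq I$ and $H(J)\le2T^2\,\mathbb E\log\det S+O(1)$.*

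*(d) Suppose a genie $F'$ determines $F$, invertible matrices $B_t$ with $B_t^*B_t\preceq O(1)A_t$, and all $[B_t\xi_{i,t}]$. Then $V(F')\le V(F)-\sum_t\mathbb E\log\det B_t^*B_t+O(n)$.*

The second lemma describes what one receiver can resolve.

**Lemma 2.** *Fix $F$ and a receiver $j$. Draw $W'$ from the posterior law of $W$ given $(Y_j,G_j,F)$. Let $\Delta_t$ have columns $X_{i,t}(W)-X_{i,t}(W')$ for $i\in\mathcal N_j$, and put $E_t=I+\Delta_t\Delta_t^*$.*

*(a) We have*
$$I(W;W'|F)+\sum_t\mathbb E\log\det E_t\le I(W;Y_j|G_j,F)+O(n)\le V(F)+O(n).$$

*(b) Let $J_t$ be Gaussian-integer matrices with $T$ columns, determined by $(F,W,W')$, with $J_t^*J_t\preceq O(1)(I+A_t^{1/2}E_t^{-1}A_t^{1/2})$. Then $U=(J,([J\xi_i])_{i\in\mathcal N_j})$ satisfies*
$$H(U|F)\le I(W;W'|F)+2H(J)+O(n).$$

Next we combine the receivers. Suppose each receiver $j$ has a finite-valued variable $U_j$ and vectors $\phi_{j,t}\in\mathbb C^T$, determined by $(F,U_j)$, such that
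$$\phi_{j,t}\phi_{j,t}^*\preceq O(1)A_t,\qquad H\big([\phi_{j,t}^*\xi_{i,t}]\mid F,U_j\big)=O(1)\quad(i\in\mathcal N_j).\tag{1}$$
We say that receiver $j$ *listens* along $\phi_{j,t}$, and put $L_j=\sum_t\mathbb E\log(1+\|\phi_{j,t}\|^2)$.

Fix $\mu_1\ge1$, put $\mu_k=2^{k-1}\mu_1$, and let $\kappa\ge2$ be least with $\mu_\kappa\ge2K$. In each block, start from $\psi_j=\phi_j$ and write $S=I+\sum_j\psi_j\psi_j^*$ for the current vectors. In stage $k=1,\dots,\kappa$, repeatedly halve some $\psi_j$ whose *leverage* $\psi_j^*S^{-1}\psi_j$ exceeds $1/\mu_k$.

Halving a vector of leverage $\sigma$ multiplies $\det S$ by $1-3\sigma/4$, which lowers $\log\det S$ by at least $\sigma$. Hence every stage ends. Let $\psi_j^k$ and $S^k$ be the values after stage $k$. The vectors $w_j=(S^k)^{-1/2}\psi_j^k$ satisfy
$$(S^k)^{-1}+\sum_jw_jw_j^*=I,\qquad\|w_j\|^2\le1/\mu_k.\tag{2}$$
In particular, $S^\kappa\preceq2I$ and $\|\psi_j^\kappa\|\le1$. Also $S^0\preceq O(1)A$ by (1).

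Define
$$\bar v_k=\sum_t\mathbb E\log\det S_t^k,\qquad\delta_k=\bar v_k-\bar v_{k+1},\qquad\Sigma=\sum_{k=1}^{\kappa-1}\mu_k\delta_k .$$
Let $N_j$ be the expected total number of halvings of receiver $j$, and let $N=\sum_jN_j$. Stage $k$ contributes at most $\mu_k\delta_{k-1}$ to $N$. So the stages after the first contribute at most $2\Sigma$, and
$$L_j\le2N_j+n,\qquad N\le\mu_1V(F)+2\Sigma+O(n).\tag{3}$$

We now reveal the signals at the successively finer precisions $S^{\kappa-1},\dots,S^1$. Put $B^\kappa=I$ and $F^\kappa=(F,[\xi])$. For $k=\kappa-1,\dots,1$, put
$$J^k=J\big((B^{k+1})^{-*}S^k(B^{k+1})^{-1}\big),\qquad B^k=J^kB^{k+1},\qquad F^k=(F^{k+1},J^k,[B^k\xi]).$$
By induction, $B^{k*}B^k\asymp S^k$. Also $H(F^\kappa|F)=O(n)$.

**Lemma 3.** *There are variables $D_j^k$, $1\le k<\kappa$, such that the following hold.*

*(a) $H(J^k)\le2T^2\delta_k+O(n)$ and $V(F^k)\le V(F)-\bar v_k+O(n)$.*

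*(b) $\sum_kH(D_j^k|F^{k+1})\le H(U_j|F)+5TN_j+O(n)$.*

*(c) For any set $\mathcal B$ of receivers, the data $(F^{k+1},J^k,D_{\mathcal B}^k)$ confine $[B^k\xi_i]$ in each block to a set of $O(2^{r_i(\mathcal B)})$ points, where*
$$r_i(\mathcal B)=\log\det S^k-\log\det\Big(S^{k+1}+\sum_{j\in\mathcal B:\,i\in\mathcal N_j}\psi_j^k\psi_j^{k*}\Big).$$

Finally, suppose that $H(F^k|F)\ge\Lambda\bar v_k-O(n)$ for all $k$. Summation by parts, with $\mu_0=0$, gives
$$\sum_{k<\kappa}\mu_kH(F^k|F^{k+1})=\sum_{k<\kappa}(\mu_k-\mu_{k-1})H(F^k|F^\kappa)\ge\Lambda\Sigma-O(n).\tag{4}$$

*Proof of Theorem 1.* Put $\Lambda=34m$ and $\mu_1=s=m/(2T)$. Choose $F$ so that $H(F)+\Lambda V(F)$ is within $n$ of its infimum over all genies. Comparing $F$ with $F^k$ and using Lemma 3(a) will give the hypothesis of (4).

*Step 1: The receivers.* Apply Lemma 2 to receiver $j$. Let $\phi^0$ be a top eigenvector of $A^{1/2}E^{-1}A^{1/2}$, with squared norm equal to the top eigenvalue. Put $\phi_j=[\phi^0]$ and $U_j=(\phi_j,([\phi_j^*\xi_i])_{i\in\mathcal N_j})$. Since
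$$\phi_j\phi_j^*\preceq2A^{1/2}E^{-1}A^{1/2}+TI,$$
condition (1) holds, and Lemma 2(b) applies with $J=\phi_j^*$.

We have $\det A/\det E\le\|\phi^0\|^{2T}$, so Lemma 2(a) gives $I(W;W'|F)\le TL_j+O(n)$. Lemma 1(a) gives $H(\phi_j)\le2TL_j+O(n)$. Moreover, $W_j'\ne W_j$ has probability at most twice the decoding error. Therefore
$$H(U_j|F)\le5TL_j+O(n),\qquad H(W_j|F)\le TL_j+O(n).\tag{5}$$

*Step 2: Sampling.* Fix $k<\kappa$, and let $\mathcal B$ contain each receiver independently with probability $s/\mu_k$.

There is no hole of size $m$. By compactness, there is $\eta\in(0,1/8]$ such that any configuration meeting the size and sum conditions of Definition 1 has a link with $|u_j^*v_i|^2\ge4K\eta$.

Fix a realization of one block. Call transmitter $i$ *bad* if some unit vector $v_i$ satisfies
$$v_i^*\Big((S^k)^{-1}+\sum_{j\in\mathcal B:\,i\in\mathcal N_j}w_jw_j^*\Big)v_i<\eta .$$
If $i$ is not bad, then $r_i(\mathcal B)=O(1)$. In all cases, $r_i(\mathcal B)\le\log\det S^k-\log\det S^{k+1}$. We claim that the expected number of bad transmitters is at most $2m$.

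Form $\mathcal J\subseteq\mathcal B$ by keeping each member with $\|w_j\|^2\ge1/(4K)$ independently with probability $\mu_k\|w_j\|^2$. Put $u_j=w_j/\|w_j\|$. By (2), $\mathbb E|\mathcal J|\le sT$, and the matrix $s(S^k)^{-1}+\sum_{j\in\mathcal J}u_ju_j^*$ has mean $\succeq\frac34sI$.

We use the matrix Chernoff bound [14]: a sum of independent $T\times T$ matrices between $0$ and $I$, with mean $\succeq aI$, is $\succeq\frac a2I$ except with probability $Te^{-a/8}$. The deterministic term above can be split into such summands. Together with the scalar Chernoff bound, this shows that
$$|\mathcal J|\le m,\qquad s(S^k)^{-1}+\sum_{j\in\mathcal J}u_ju_j^*\succeq\tfrac38sI,$$
except with probability $2Te^{-3s/32}\le2T/K$.

On this event, each bad $i$ has $\sum_{j\in\mathcal J}|u_j^*v_i|^2\ge s/4=m/(8T)$, while $|u_j^*v_i|^2<4K\eta$ on its links. By the choice of $\eta$, fewer than $m$ transmitters are bad. The expected number is thus at most $m+2T\le2m$.

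To describe $F^k$ given $F^{k+1}$, we describe $J^k$, then $D_{\mathcal B}^k$, and then the remaining choices in Lemma 3(c). Averaging over $\mathcal B$ and using $T^2\le m$, we obtain
$$H(F^k|F^{k+1})\le\frac s{\mu_k}\sum_jH(D_j^k|F^{k+1})+4m\,\delta_k+O(n).\tag{6}$$

*Step 3: Conclusion.* Lemma 3(b), (3) and (5) give $\sum_{j,k}H(D_j^k|F^{k+1})\le15TN+O(n)$. Multiply (6) by $\mu_k$, sum over $k$, and apply (3) and (4):
$$34m\,\Sigma\le7.5m\big(sV(F)+2\Sigma\big)+4m\,\Sigma+O(n).$$
Hence $\Sigma\le sV(F)/2+O(n)$ and $N\le2sV(F)+O(n)$. By (3) and (5),
$$H(W|F)\le2TN+O(n)\le2mV(F)+O(n).$$
Comparing $F$ with a constant genie now gives
$$H(W)\le H(F)+\Lambda V(F)+O(n)\le34m\,nT\log(1+KP)+O(n).$$
Divide by $nT\log P$, and let $n$ and then $P$ grow. ∎

### B. Upper Bound Based on Zero Submatrices

A hole always leaves a combinatorial trace in $M$. Fix a net of the unit sphere of $\mathbb C^T$ with radius $1/(20\sqrt T)$ and at most $(1681T)^T$ points. Round all vectors of a hole to the net, and call a pair $(i,j)$ *marked* if its rounded vectors have overlap at least $3/(20\sqrt T)$ in absolute value.

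**Lemma 4.** *In a $T$-hole of size $m$, each $i\in\mathcal I$ lies in at least $m/(16T)$ marked pairs, and every marked pair has $M_{ij}=0$.*

*Proof.* Receivers with $|u_j^*v_i|<1/(4\sqrt T)$ contribute at most $m/(16T)$ to the sum in Definition 1. So at least $m/(16T)$ receivers have a larger overlap. Rounding changes an overlap by at most $1/(10\sqrt T)$, which gives both claims. ∎

**Corollary 1.** *Let $\beta$ be the side of the largest all-zero square submatrix of $M$. For an absolute constant $C$ and every $T$,*
$$d_\Sigma^{co}\le(CT)^T(\beta+\ln K).$$

*Proof.* In a hole of size $m=\lceil(1681T)^T(\beta+1+\ln K)\rceil$, more than $\beta$ transmitters would share a rounded vector. By Lemma 4, they would all miss the same set of more than $\beta$ receivers. So no such hole exists, and Theorem 1 applies. ∎

## IV. Inner Bounds on $d_{sym}$

### A. Interference Avoidance

The conflict graph joins two users if either interferes with the other. If its chromatic number is $\chi$, serving one colour class at a time gives $d_{sym}\ge1/\chi$ for every $T$, as in [1].

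### B. Beamforming Along a Hole

Theorem 1 ignores where the desired links lie. Once these links may be chosen, holes determine the sum DoF of every topology up to a factor $O(T^2)$ and the additive term below.

**Theorem 2.** *Let $\gamma$ be the largest size of a $T$-hole of $M$, or $0$ if there is none. Let $d^+$ be the largest value of $d_\Sigma^{co}$ over topologies obtained by adding a matching of new links to $M$. Then*
$$\frac\gamma{8T^2}\le d^+\le34\,(\gamma+T^2+22T\ln K+1).$$
*The lower bound is attained by a single-block linear scheme that places each message at one transmitter.*

*Proof.* Adding links creates no holes, so Theorem 1 gives the upper bound.

In a hole of size $\gamma$, every $v_i$ is non-orthogonal to at least $\gamma/(8T)$ of the $u_j$. A maximal matching of non-orthogonal pairs therefore has at least that size. Add these pairs as links. Each matched transmitter sends one symbol per block along $v_i$, and its partner projects onto $u_j$. All original links are cancelled, so each pair obtains $1/T$ DoF. ∎

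## V. Analysis of Two Classes of Topologies

We now ask what the DoF of a typical topology is, and how long the coherence time must be before it helps.

### A. Random Topologies

Let the off-diagonal entries of $M$ be independent Bernoulli$(p)$ variables, and put $b=1/(1-p)$. The conflict graph is a binomial random graph with edge probability $1-(1-p)^2$. With high probability, its chromatic number is $(1+o(1))K/\log_b(Kp)$. This is due to Bollobás [15] for fixed $p$, and to Łuczak [16] when $p\to0$ and $Kp\to\infty$. In both regimes, interference avoidance gives
$$d_{sym}\ge(1-o(1))\,\frac{\log_b(Kp)}K.\tag{7}$$

**Theorem 3.** *Let $Kp\ge1$. With probability at least $1-2K^{-44}$, simultaneously for all $T$,*
$$d_{sym}\le\frac{d_\Sigma^{co}}K\le C\,\frac{T\big(\ln(Kp)+T\ln2T\big)}{Kp},$$
*where $C$ is an absolute constant.*

*Proof.* Put $a=\ln(eKp)+T\ln(1681T)$ and $m=\lceil64Ta/p\rceil$. Since $\ln K\le\ln(eKp)/p$, this $m$ meets the size condition of Theorem 1. If $m>K$, there is no hole of size $m$.

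Otherwise, the sets $\mathcal I,\mathcal J$ and the rounded vectors of a hole can be chosen in at most
$$(eK/m)^{2m}(1681T)^{2mT}\le e^{2ma}$$
ways. By Lemma 4, each choice forces at least $m^2/(16T)$ specified entries of $M$ to vanish. This has probability at most $e^{-4ma}$. So a hole exists with probability at most $e^{-2ma}\le K^{-44T}$. Sum over $T$ and apply Theorem 1. ∎

In both regimes of (7), therefore, $d_{sym}=\Theta(\ln(Kp)/(Kp))$ for every fixed $T$, with or without cooperation. A gain of $(Kp)^\epsilon$ over interference avoidance requires $T\ge(Kp)^{\epsilon/2-o(1)}$.

Without cooperation, we can also determine the constant.

**Theorem 4.** *Fix $p\in(0,1)$ and $T\ge1$. With high probability as $K\to\infty$,*
$$d_{sym}=(1+o(1))\frac{\log_bK}K,\qquad d_\Sigma=(1+o(1))\log_bK .$$

The lower bounds follow from (7), and the converse is proved in Appendix D. Taking $p=1/2$ shows that, for each fixed coherence time, interference avoidance is asymptotically optimal on all but a vanishing fraction of $K$-user topologies.

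### B. Orthogonality Topologies

**Corollary 2.** *There is $c>0$ such that, for all large $r$, the network of Example 1 has $d_{sym}\le K^{-c}$ whenever $T\le cr/\ln r$, whereas $d_{sym}\ge1/r$ when $T=r$.*

*Proof.* Identify users with $r/2$-subsets of an $r$-set. Orthogonality then means an intersection of size $r/4$. By the Frankl–Rödl theorem [17], two families with no such cross intersection have sizes with product at most $(1-\delta)^rK^2$, for an absolute $\delta>0$. Thus $\beta\le(1-\delta)^{r/2}K$, and Corollary 1 gives the upper bound. The lower bound is Example 1. ∎

So no fixed coherence time suffices for all topologies, even up to a constant factor. The example also shows that the factor $(CT)^T$ in Corollary 1 cannot be replaced by $2^{o(T)}$.

## VI. Concluding Remarks and Future Directions

We gave an outer bound for every topology and coherence time, and determined the first-order DoF of almost all topologies at each fixed coherence time. Gains such as those found in [1] are a feature of small or structured networks. To first order, they vanish on large random ones.

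Our results concern DoF only, since the additive constants in the rate bounds depend on $K$. They also leave unbounded coherence time open: Theorem 3 becomes trivial when $T$ is of order $\sqrt{Kp}$. It would be interesting to know whether a dense random topology has sum DoF $O(\log K)$ for constant channels, and to extend Theorem 4 to sparse topologies and to cooperation.

## Appendix A: Proof of Lemma 1

For (a) and (b), apply Gibbs' inequality with the weights $(1+\|z\|^2)^{-2r}$ and $\exp(-\|z-c\|^2_{C^{-1}})$. Their sums over the lattice are $O(1)$ and $O(\det C)$.

For (c), take $J=[\lambda S^{1/2}]$ with $\lambda=2T/\sqrt{c_0}$. The rounding error has operator norm at most $T$. So $\|Jz\|$ is within a factor 2 of $\lambda\|S^{1/2}z\|$ and is at least $\|z\|$. It follows that $\operatorname{tr}J^*J\le T\det J^*J$, and (a) applies.

For (d), put $Q=A^{-1/2}B^*BA^{-1/2}\preceq O(1)I$. The genie $F'$ determines $Q$, and determines each $X_i$ up to an error of bounded $Q$-norm. Hence its matrix $A'$ satisfies $\operatorname{tr}QA'=O(1)$. This gives $\log\det A'\le-\log\det Q+O(1)$. ∎

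## Appendix B: Proof of Lemma 2

Write $Y=Y_j$ and $G=G_j$, and let $g_t$ be the gain vector in block $t$. The tuples $(W',F,G,Y)$ and $(W,F,G,Y)$ have the same law, so $G$ is independent of $(W',F)$. Data processing gives
$$I(W;Y|G,F)\ge I(W;W',G|F)=I(W;W'|F)+h(G)-h(G|W,W',F).$$

The vector $\Delta_tg_t$ is a difference of two vectors that each have the noise distribution. Hence $\mathbb E\|\Delta_tg_t\|^2\le4T$. Comparison with the Gaussian density of inverse covariance $I+\Delta_t^*\Delta_t$ yields
$$h(g_t|\Delta_t)\le-\mathbb E\log\det E_t+O(1).$$
Since $h(G)=O(n)$, the first inequality of (a) follows. The second follows from $\operatorname{Cov}(Y_t|F,g_t)\preceq(1+\|g_t\|^2)A_t$.

For (b), let $\xi_i'$ be the normalized signal for $W'$. Each column of $\Delta$ has $E^{-1}$-norm at most one, so $\mathbb E\|J(\xi_i-\xi_i')\|^2=O(1)$. By Lemma 1(b), $H(U|W',F)\le H(J)+O(n)$. Also, $U$ is a function of $(W,F,J)$, so $I(U;W'|F)\le I(W;W'|F)+H(J)$. Add the two bounds. ∎

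## Appendix C: Proof of Lemma 3

Part (a) follows from Lemma 1(c) and (d), because $B^{k*}B^k\asymp S^k\preceq O(1)A$.

In each block, define
$$\zeta_i=B^{k+1}\xi_i-[B^{k+1}\xi_i],\qquad a_j=[(B^{k+1})^{-*}\psi_j^k],\qquad D_j^k=\big(a_j,([a_j^*\zeta_i])_{i\in\mathcal N_j}\big).$$
Since $\zeta_i$ is bounded,
$$a_j^*\zeta_i=\psi_j^{k*}\xi_i-\psi_j^{k*}(B^{k+1})^{-1}[B^{k+1}\xi_i]+O(1).\tag{8}$$

For (b), let $U_j^+$ be $U_j$ together with the halving counts of receiver $j$ in every block and stage. Unary coding gives $H(U_j^+|F)\le H(U_j|F)+N_j+O(n)$. The pair $(U_j^+,F^{k+1})$ determines $\psi_j^k$ and $a_j$. By (1) and (8),
$$H(D_j^k|U_j^+,F^{k+1})=O(n).$$

If receiver $j$ is halved $l$ times in stage $k+1$ of a block, then $\psi_j^k=2^l\psi_j^{k+1}$. By (2), $\|a_j\|^2=O(4^l)$, so Lemma 1(a) bounds the entropy of $a_j$ in that block by $4T\,\mathbb El+O(1)$.

Given $F^k$, the vector $J^k\zeta_i$ is known to within $O(1)$. Moreover,
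$$\|(J^k)^{-*}a_j\|\le\|(B^k)^{-*}\psi_j^k\|+O(1)=O(1).$$
So $F^k$ and $a_j$ determine $a_j^*\zeta_i$ to within $O(1)$. Consequently,
$$H(D_j^k|F^{k+1})\le I(U_j^+;F^k|F^{k+1})+H(a_j)+O(n).$$
Summing over $k$, the chain rule bounds the first terms by $H(U_j^+|F)$. The second terms total at most $4TN_j+O(n)$. This proves (b).

For (c), take two values of $\zeta_i$ in the rounding cell that agree with $D_{\mathcal B}^k$, and write their difference as $B^{k+1}z$. Then $\|z\|_{S'}=O(1)$, where
$$S'=S^{k+1}+\sum_{j\in\mathcal B:\,i\in\mathcal N_j}\psi_j^k\psi_j^{k*}.$$
The possible values of $B^k\xi_i$ therefore lie in an ellipsoid of volume $O(\det S^k/\det S')$. Its axes are bounded below, because $S'\preceq2S^k$. So it meets $O(2^{r_i(\mathcal B)})$ rounding cells. ∎

## Appendix D: Proof of Theorem 4

Fix $\epsilon\in(0,1/10)$ and let $K$ be large. Here $C,C_1,C_2$ denote constants depending only on $p,T,\epsilon$, and $e_n$ denotes terms of size $O(n\log\log P)$.

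### Step 1: Deleting links

Let $\mathcal R_j$ contain each user other than $j$ independently with probability $1-\epsilon$. Redefine $\mathcal N_j=\{i\in\mathcal R_j:M_{ij}=1\}$, and call only these pairs $(i,j)$ links. Put $Y_j^-=\sum_{i\in\mathcal N_j}g_{ij}X_i+Z_j$. The messages are independent, so receiver $j$ can simulate the deleted interferers. It can therefore decode from $g_{jj}X_j+Y_j^-$.

The links are independent with probability $p'=(1-\epsilon)p$. Put $\alpha=\log_{1/(1-p')}K$ and $\nu=\lceil(1+\epsilon)\alpha\rceil$. By Chernoff's bound, a small constant $\delta>0$ satisfies
$$\Pr[\operatorname{Bin}(l,p')\le2\delta l]\le K^{-(1-\epsilon/3)l/\alpha}\quad\text{for all }l.$$
Let $C_1=8/\epsilon$. For any fixed $C_2$, the following hold with probability at least $1-K^{-2}$.

- **(R1)** Between any $\nu$ transmitters and any $\lceil C_1\alpha\rceil$ receivers, at least a fraction $\delta$ of the pairs are links.
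- **(R2)** Give any $u\le C_2\alpha$ users Hermitian $T\times T$ matrices $\Gamma_i,\Omega_i$. Draw an arc $i\to j$ when $i\ne j$ and $\operatorname{tr}\Gamma_i\Omega_j>1$. If at most $\delta\alpha u$ arcs are links, there are at most $\nu u$ arcs.

For (R1), put $r=\lceil C_1\alpha\rceil$. There are at least $\nu(r-1)$ off-diagonal pairs, so the union bound is $K^{\nu+r-(1+\epsilon/2)(r-1)}\le K^{-\alpha}$.

For (R2), only $u>\nu$ matters. By Warren's theorem [18], $l\ge r'$ real quadratics in $r'$ variables have at most $(8el/r')^{r'}$ strict sign patterns. Rescaling the $\Gamma_i$ slightly removes ties, so there are at most $u^{Cu}$ digraphs on each vertex set. The union bound for each $u$ is $K^uu^{Cu}K^{-(1+\epsilon/2)u}\le K^{-\epsilon u/4}$.

By Markov's inequality, with high probability $M$ is such that (R1) and (R2) fail with conditional probability at most $1/K$. Fix such an $M$ and a code.

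### Step 2: The genie and the receivers

Put $\tau(F)=\sum_iH(W_i|F)-H(W|F)\ge0$ and $\Lambda=(1+6\epsilon)\alpha$. Choose $F$ to minimize
$$H(F)+\tfrac3\epsilon\tau(F)+\Lambda V(F)$$
to within $n$. This choice does not depend on the sets $\mathcal R_j$. Write $V=V(F)$.

Define $V_j$ and $A^j$ like $V$ and $A$, using only the transmitters in $\mathcal N_j$. Among variables generated from $(F,W_{\mathcal R_j})$ with private randomness, choose $U_j$ to minimize $H(U|F)+(4T^2+1)V_j(F,U)$ to within $n$. With $A^j$ evaluated at $(F,U_j)$, put
$$\Omega_j=A^{1/2}(A^j)^{-1}A^{1/2}\preceq A.$$
Let $\phi_j$ be a top eigenvector of $\Omega_j$, with squared norm equal to the top eigenvalue. For $i\in\mathcal N_j$,
$$\mathbb E\big\|\xi_i-\mathbb E[\xi_i|F,U_j]\big\|_{\Omega_j}^2\le T,\tag{9}$$
so (1) holds. Comparison with a constant $U$ gives $H(U_j|F)\le CL_j+n$.

Apply Lemma 2 to $Y_j^-$, with transmitters $\mathcal N_j$, messages $W_{\mathcal R_j}$ and genie $(F,U_j)$. Put
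$$S'=I+(A^j)^{1/2}E^{-1}(A^j)^{1/2},\qquad\ell=\sum_t\mathbb E\log\det S'_t.$$
The variable of Lemma 2(b) with $J=J(S')$ has conditional entropy at most $I(W_{\mathcal R_j};W'|F,U_j)+4T^2\ell+O(n)$. By Lemma 1(d), it lowers $V_j$ by at least $\ell-O(n)$. Minimality of $U_j$ therefore forces $I(W_{\mathcal R_j};W'|F,U_j)\ge\ell-O(n)$. Lemma 2(a) now gives
$$h(Y_j^-|G_j,F,U_j)\ge V_j(F,U_j)-O(n).$$
Conditioning further on $W_j$ lowers this entropy by at most $I(W_j;W_{\mathcal R_j}|F,U_j)$.

Let $\bar\xi_j=[\Omega_j^{1/2}\xi_j]$. Together with $(F,U_j)$, it determines $X_j$ up to an error of bounded $(A^j)^{-1}$-norm. Hence
$$h(g_{jj}X_j+Y_j^-|G_j,F,U_j)\le H(\bar\xi_j|F,U_j)+V_j(F,U_j)+O(n).$$
Subtract the two entropy bounds, use Fano's inequality, and add $I(W_j;U_j|F)$. We obtain
$$H(W_j|F)\le I(W_j;W_{\mathcal R_j}|F)+H(\bar\xi_j|F,U_j)+O(n).\tag{10}$$

### Step 3: Directions with many listeners

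In Steps 3 and 4, assume (R1) and (R2). Run the halving construction of Section III with $\mu_1=C\alpha$, where the constant is fixed below.

Revealing the matrices $J^k,\dots,J^{\kappa-1}$ raises $\tau$ by at most their entropy. Given these matrices and $F$, each rounded signal is a function of one message, and revealing such functions does not raise $\tau$. By Lemma 3(a) and minimality, (4) therefore holds with $\Lambda-6T^2/\epsilon$ in place of $\Lambda$.

Fix a stage $k<\kappa$ and a block. Put $\eta_1=\epsilon/(4T)$ and $\eta=\eta_1/(4T+2)$. Discard receivers with $\|w_j\|^2<\eta/K$. Cluster the rest by the nearest point to $u_j=w_j/\|w_j\|$ in a fixed $\eta$-net. Give cluster $c$ the weight $\omega_c=\sum_{j\in c}\|w_j\|^2$, and discard clusters whose weight is below $\eta$ divided by the size of the net. The total discarded weight is at most $2\eta$.

Choose $\mu_1$ so that $\|w_j\|^2/\omega_c\le1/\lceil C_1\alpha\rceil$ in every remaining cluster. These normalized weights are then a mixture of uniform distributions on sets of size $\lceil C_1\alpha\rceil$. Say that $i$ *misses* $c$ if the receivers linked to $i$ carry less than a fraction $\delta$ of its weight. By (R1), fewer than $\nu$ transmitters miss each cluster. Thus
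$$\Psi_i=\sum_{c\text{ missed by }i}\ \sum_{j\in c}w_jw_j^*\qquad\text{satisfies}\qquad\sum_i\Psi_i\preceq\nu I.$$
In particular, at most $2\nu T$ transmitters have $\operatorname{tr}\Psi_i>1/2$.

Sample $\mathcal B$ at rate $s/\mu_k$, where $s$ is now a large constant. A cluster not missed by $i$ contains at least $\mu_k/C$ receivers linked to $i$. So with probability at least $1/2$, the sample contains such a receiver $j(c)$ in every such cluster. We then say that $\mathcal B$ *serves* $i$.

In that case, $(S^k)^{-1}+\sum_c\omega_cu_{j(c)}u_{j(c)}^*$ is within $\eta_1$ of $I-\Psi_i$ in operator norm. Dividing it by $1+\eta_1$ gives a matrix $Q$ with
$$0\preceq Q\preceq I,\qquad I-Q\preceq\Psi_i+2\eta_1I.$$
Put $\tilde S=(S^k)^{-1/2}S^{k+1}(S^k)^{-1/2}$, so that $(S^k)^{-1}\preceq\tilde S\preceq I$. Then $r_i(\mathcal B)\le-\log\det(\tilde S+Q)+O(1)$. We use the inequality
$$-\log\det(\tilde S+Q)\le\operatorname{tr}\big((I-Q)\log\tilde S^{-1}\big).$$
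By convexity, it suffices to check this when $Q$ is a projection. A Schur complement then bounds $\det(\tilde S+Q)$ below by the determinant of the compression of $\tilde S$ to $\ker Q$. Jensen's inequality in an eigenbasis of that compression finishes the check.

Define $\bar r_i=\operatorname{tr}((\Psi_i+2\eta_1I)\log\tilde S^{-1})$ if $\operatorname{tr}\Psi_i>1/2$, and $\bar r_i=0$ otherwise. In the latter case $Q\succeq I/4$. Hence $r_i(\mathcal B)\le\bar r_i+O(1)$ whenever $\mathcal B$ serves $i$, and
$$\sum_i\bar r_i\le(1+\epsilon)\nu\log\det\tilde S^{-1}.$$

Let $\Theta$ record, for all $(i,t)$, the integer $\lceil\bar r_{i,t}\rceil$ and the family of sets that serve $i$ in block $t$. Lemma 1(a) and Jensen's inequality give $H(\Theta)\le e_n$.

Condition on a value of $\Theta$, and order the variables $[B_t^k\xi_{i,t}]$ arbitrarily. Let $h_{i,t}$ be the entropy of each given its predecessors, $F^{k+1}$ and $J^k$. By Lemma 3(c) and the chain rule, the conditional entropy of $D_{\mathcal B}^k$ is at least the sum of $(h_{i,t}-\lceil\bar r_{i,t}\rceil-O(1))^+$ over the served pairs. Each pair is served with probability at least $1/2$. Averaging over $\mathcal B$ and $\Theta$ gives
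$$H(F^k|F^{k+1})\le\frac{2s}{\mu_k}\sum_jH(D_j^k|F^{k+1})+\big((1+\epsilon)\nu+2T^2\big)\delta_k+e_n .$$

Multiply by $\mu_k$ and sum. By (3), (4) and Lemma 3(b),
$$\big(\Lambda-(1+\epsilon)\nu-C\big)\Sigma\le C(\mu_1V+2\Sigma)+e_n.$$
Since $\Lambda-(1+\epsilon)\nu\ge\epsilon\alpha$, we conclude that
$$\Sigma\le CV+e_n,\qquad\sum_jH(U_j|F)\le C\alpha V+e_n.\tag{11}$$

### Step 4: Directions with few listeners

Now sample $\mathcal B$ at rate $q=C/\alpha$, with a large constant. In each block, put
$$\Gamma_i=\Big(I+\sum_{j\in\mathcal B:\,i\in\mathcal N_j}\Omega_j\Big)^{-1},\qquad\rho_i=\log\det(I+\Omega_i\Gamma_i),\qquad v=\log\det A.$$
Let $N'$ count the halvings in this block after stage 1. We claim that, for each realization of the block,
$$\mathbb E_{\mathcal B}\sum_i\rho_i\le(1+5\epsilon)\alpha v+4TN'+O(1).\tag{12}$$

Since $\rho_i\le v+T$, we may assume that $v$ exceeds any required constant depending on $K$. Put $\lambda_i=\log(1+\|\phi_i\|^2)$. Then $\rho_i\le T\lambda_i$, and counting halvings gives $\sum_i\lambda_i\le2\mu_1v+2N'+O(1)$. This proves (12) if $N'\ge\mu_1v$. So assume $N'<\mu_1v$, in which case $\sum_i\lambda_i\le5\mu_1v$.

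*Weak listeners.* Consider the users with $\lambda_i\le\eta_2v$, where $\eta_2=\epsilon\alpha/(2T^2\mu_1)$. Leverages can only increase when the other users are removed. So each stage-1 halving of a weak listener lowers $\log\det(I+\sum_{\rm weak}\psi_i\psi_i^*)$ by at least $1/\mu_1$. This determinant starts with logarithm at most $T\eta_2v+O(1)$. Hence the weak listeners contribute at most $\epsilon\alpha v+2TN'+O(1)$ to (12).

*The other users.* They number at most $5\mu_1/\eta_2$, which we take as $C_2\alpha$. Put $\eta_3=\epsilon/(TC_2)$. For distinct such users, draw an arc $i\to j$ when $\operatorname{tr}\Gamma_i\Omega_j>2^{\eta_3v}$.

Let $\Gamma_i^{(j)}$ be $\Gamma_i$ computed without receiver $j$. Submodularity of $\log\det$ gives
$$\sum_{j\in\mathcal B:\,i\in\mathcal N_j}\log\det(I+\Omega_j\Gamma_i^{(j)})\le\log\det\Gamma_i^{-1}\le2v.$$
The matrix $\Gamma_i^{(j)}\succeq\Gamma_i$ is independent of whether $j\in\mathcal B$. So the expected number of arcs out of $i$ that are links is at most $2/(q\eta_3)$. Remove the users with more than $\delta\alpha$ such arcs. If $q\alpha$ is large enough, Markov's inequality bounds their expected contribution by $\epsilon\alpha v$.

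By (R2), every nonempty subset of the remaining users has a vertex of out-degree at most $\nu$. Greedy colouring therefore splits them into $\nu+1$ ordered classes, with no arc from a later member of a class to an earlier one.

Number one class $1,2,\dots$, and put $\Xi_j=A^{-1}+\sum_{l>j}\Gamma_l$, summing within the class. Then $\operatorname{tr}\Omega_j\Xi_j\le T+K2^{\eta_3v}$, so
$$\rho_j\le T\eta_3v+\log\det\Xi_{j-1}-\log\det\Xi_j+O(1).$$
The determinants telescope to at most $v+O(1)$ per class. The remaining users thus contribute at most $(\nu+1)v+\epsilon\alpha v+O(1)$. This proves (12).

### Step 5: Conclusion

Given $(F,U_{\mathcal B})$, each sampled receiver linked to transmitter $j$ supplies an estimate of $\xi_j$ satisfying (9). Combine these estimates and the estimate $0$ by weighted least squares. The resulting error has mean squared $\Gamma_j^{-1}$-norm $O(1)$. Lemma 1(b) gives
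$$H(\bar\xi_j|F,U_j,U_{\mathcal B})\le\sum_t\mathbb E\rho_{j,t}+O(n).$$
For $j\notin\mathcal B$, the variable $U_j$ is generated from $(F,W_{\mathcal R_j})$ alone. So (10) implies
$$H(W_j|F)\le2I(W_j;W_{\mathcal R_j},U_{\mathcal B}|F)+\sum_t\mathbb E\rho_{j,t}+O(n).\tag{13}$$

For any set $\mathcal R$, subadditivity gives
$$\sum_{j\notin\mathcal R}I(W_j;W_{\mathcal R},U_{\mathcal B}|F)\le\tau(F)+H(U_{\mathcal B}|F).$$
Let $\mathcal R$ contain each user with probability $1-\epsilon$. Conditioned on $j\notin\mathcal R$, it has the law of $\mathcal R_j$. For $j\notin\mathcal B$, the set $\mathcal R_j$ is independent of the sets defining $U_{\mathcal B}$. So, on average, the mutual informations in (13) sum to at most $(\tau(F)+H(U_{\mathcal B}|F))/\epsilon$.

Sum (13) over $j\notin\mathcal B$, and average over $\mathcal B$ and all $\mathcal R_j$. When (R1) and (R2) hold, use (11), (12) and $\sum_t\mathbb EN'_t\le2\Sigma$. Otherwise, an event of probability at most $1/K$, both $\sum_jH(U_j|F)$ and $\sum_{j,t}\mathbb E\rho_{j,t}$ are at most $CKV+O(n)$. We obtain
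$$(1-q)\sum_jH(W_j|F)\le\tfrac2\epsilon\tau(F)+\big((1+5\epsilon)\alpha+C\big)V+e_n .$$

For large $K$, this gives $H(W|F)\le\frac3\epsilon\tau(F)+\Lambda V+e_n$. A constant genie has $\tau=0$, so minimality of $F$ yields
$$H(W)\le\Lambda nT\log(1+KP)+e_n.$$
Hence $d_\Sigma\le(1+6\epsilon)\alpha$. Since $\alpha/\log_bK\to1$ as $\epsilon\to0$, the theorem follows. ∎

## References

[1] N. Naderializadeh and A. S. Avestimehr, "Interference networks with no CSIT: Impact of topology," arXiv:1302.0296.

[2] S. A. Jafar, "Topological interference management through index coding," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[3] N. Naderializadeh, A. El Gamal, and A. S. Avestimehr, "When does an ensemble of matrices with randomly scaled rows lose rank?" arXiv:1501.07544.

[4] A. Gholami Davoodi and S. A. Jafar, "Network coherence time matters," arXiv:1705.02775.

[5] E. Lubetzky and U. Stav, "Non-linear index coding outperforming the linear optimum," arXiv:0806.1919.

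[6] A. Golovnev, O. Regev, and O. Weinstein, "The minrank of random graphs," arXiv:1607.04842.

[7] N. Alon, I. Balla, L. Gishboliner, A. Mond, and F. Mousset, "The minrank of random graphs over arbitrary fields," *Israel J. Math.*, vol. 235, 2020.

[8] X. Yi and D. Gesbert, "Topological interference management with transmitter cooperation," arXiv:1412.0823.

[9] V. Tarokh, N. Seshadri, and A. R. Calderbank, "Space-time codes for high data rate wireless communication," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[10] W. T. Gowers, B. Green, F. Manners, and T. Tao, "On a conjecture of Marton," *Ann. of Math.*, vol. 201, 2025.

[11] J. Forster, "A linear lower bound on the unbounded error probabilistic communication complexity," *J. Comput. Syst. Sci.*, vol. 65, 2002.

[12] D. A. Spielman and N. Srivastava, "Graph sparsification by effective resistances," *SIAM J. Comput.*, vol. 40, 2011.

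[13] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory A*, vol. 43, 1986.

[14] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[15] B. Bollobás, "The chromatic number of random graphs," *Combinatorica*, vol. 8, 1988.

[16] T. Łuczak, "The chromatic number of random graphs," *Combinatorica*, vol. 11, 1991.

[17] P. Frankl and V. Rödl, "Forbidden intersections," *Trans. Amer. Math. Soc.*, vol. 300, 1987. The two-family form is restated in P. Keevash and E. Long, arXiv:1402.6294.

[18] H. E. Warren, "Lower bounds for approximation by nonlinear manifolds," *Trans. Amer. Math. Soc.*, vol. 133, 1968.
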